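\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{terminology}[theorem]{Terminology}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Hom}{Hom}

\title{Real solutions in equivariant enumerative geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We answer Fulton's question, of how many solutions to an enumerative problem can be real, for all sufficiently positive twists of any vector bundle on any smooth real projective variety with a real point. All the solutions can be real, and every smaller number permitted by topology and parity also occurs. The first statement is a case of an equivariant theorem. If a finite group acts, every component of every fixed locus has a real point, and invariant sections can have simple zeros at all, then some invariant section has all of its orbits of zeros defined over $\R$. For groups of odd order, each individual zero is then real.
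\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A smooth complex cubic surface has 27 lines, and Schl\"afli found that on a real cubic surface 3, 7, 15 or 27 of them are real. Fulton asked how many solutions can be real in enumerative problems generally \cite[p.~55]{Ful}. The answers have come one family at a time. All 3,264 conics tangent to five conics can be real \cite{RTV}, as can all solutions to a Schubert problem on a Grassmannian \cite{Vak}; see \cite{Sot} for a survey. Very recently Brazelton showed, by a certified computer search, that a real quintic threefold can have any odd number of real lines from 15 to 2,875 \cite{BraQ}.

The lines in these examples are the zeros of a section of a vector bundle. For such problems, Brazelton's \emph{equivariant conservation of number} \cite{Bra} says that the action of a finite symmetry group on the complex solutions does not depend on the section. He used it to show that symmetry restricts reality: an $S_4$-symmetric real cubic surface has 3 or 27 real lines. In this work we prove an existence theorem in the same general framework, for an arbitrary variety, bundle and group, once the bundle has been made sufficiently positive.

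Let a finite group $G$ act on a smooth real projective variety $X$ of dimension $n$. Let $E$ be a real $G$-bundle of rank $n$, and let $L$ be an ample real $G$-line bundle on whose fibers all stabilizers act trivially. Write $E(d)=E\otimes L^d$. Consider two conditions.
\begin{itemize}
\item[(R)] For every subgroup $K\le G$, each connected component of $X(\C)^K$ contains a real point.
\item[(T)] For every $x\in X(\C)$, either $E_x\cong T_xX$ as representations of the stabilizer $G_x$, or $\dim E_x^{G_x}>\dim (T_xX)^{G_x}$.
\end{itemize}
For large $d$, condition (T) holds if and only if $E(d)$ has an invariant section with simple zeros (Lemma~\ref{lem:transverse} and Remark~\ref{rmk:T}). So it is exactly what is needed for equivariant conservation of number to apply.

\begin{theorem}\label{thm:intro-main} \emph{(Equivariant reality)} Assume (R) and (T). For every sufficiently large $d$, the bundle $E(d)$ has a real $G$-invariant section whose zeros are simple, and such that each $G$-orbit of zeros is stable under complex conjugation. If $G$ has odd order, all the zeros of this section are real.
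\end{theorem}

For groups of even order one cannot in general ask for more than real orbits (Example~\ref{ex:even}). For the trivial group (T) is automatic, and we can list all the possible numbers of real solutions. Put $N_d=\int_X c_n(E(d))$. Let $\mu_d$ be the least number of zeros of a transverse $C^\infty$ section of the real bundle that $E(d)$ defines on the manifold $X(\R)$. This number depends only on the parity of $d$.

\begin{theorem}\label{thm:intro-counts} Let $X$ be a smooth, geometrically connected real projective variety of dimension $n$ with a real point. Let $E$ be any real vector bundle of rank $n$, and $L$ any ample real line bundle. For every sufficiently large $d$, the numbers of real zeros of real sections of $E(d)$ with simple zeros are exactly
\[
\mu_d,\ \mu_d+2,\ \mu_d+4,\ \dots,\ N_d .
\]
\end{theorem}

The closest earlier result is for curves. Scheiderer proved that on a smooth real curve with a real point, every divisor of large degree is equivalent to a sum of real points \cite[\S2]{Sch00}. Monnier treated singular curves by means of real generalized Jacobians \cite{Mon}, and the degree threshold is studied in \cite{BKP}. Our Lemma~\ref{lem:jacobian} adapts the arguments of Scheiderer and Monnier. In higher dimension, Gayet and Welschinger constructed asymptotically maximal curves on real surfaces \cite[Theorem~5]{GW}, and Ancona showed that maximal complete intersections of high degree are exponentially rare \cite{Anc}. We know of no earlier theorem making all the zeros real for an arbitrary bundle when $n\geq 2$, even without a group action.

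Our threshold for $d$ is not effective, so the theorems do not settle untwisted problems such as the count of lines on a hypersurface. Some threshold is necessary (Example~\ref{ex:small}).

The proof begins with the classical device of perturbing a product. If $s$ is a section of $E$ and $g$ is a section of $L^d$, then a perturbation of $gs$ has zeros near $\{g=0\}$, which can be controlled by induction on the dimension. It also has zeros near those of $s$, and if these are not real then raising the degree does not help. We therefore place them on the curve along which $s$ and a second section are dependent, and move them to the real locus using a generalized Jacobian of that curve. A group action can force this curve to be singular, and Scheiderer's theorem fails for singular curves \cite{Mon,Sch12}. So the curve itself has to be constructed by induction.

\subsection{Outline} In Section~\ref{sec:sections} we collect facts about invariant sections and their perturbations. In Section~\ref{sec:curves} we move divisors on curves to the real locus. In Section~\ref{sec:flags} we build hypersurfaces which meet the fixed loci in real points. In Section~\ref{sec:reality} we prove Theorem~\ref{thm:intro-main} (as Theorem~\ref{thm:main}). In Section~\ref{sec:counts} we deduce Theorem~\ref{thm:intro-counts} (as Theorem~\ref{thm:counts}) and give examples.

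\section{Invariant sections and their zeros}\label{sec:sections}

\subsection{Basic definitions}

\begin{setup} Throughout, $X$ is a smooth projective $\R$-scheme of pure dimension $n$, possibly disconnected, and $G$ acts on it by $\R$-automorphisms. The bundles $E$ and $L$ are as in the introduction, so $L$ descends to an ample bundle on $X/G$. Points are complex points. Unless we say otherwise, \emph{sections and rational functions are real and $G$-invariant}.
\end{setup}

Taking invariants is exact. By Serre vanishing, a fixed surjection of real coherent $G$-sheaves is therefore surjective on sections after a large twist. We use this to extend sections from subschemes and to prescribe jets. In particular the sections of a large power of $L$ have no base points, and Bertini's theorem applies to them on any smooth subvariety.

\begin{definition} A \emph{stratum} is a connected component of $X(\C)^K$ for some $K\le G$, including $K=1$. Strata are smooth. We write $F_x$ for the component of $X(\C)^{G_x}$ through $x$. It is contained in every stratum through $x$, and $T_xF_x=(T_xX)^{G_x}$.

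A point $x$ is \emph{forced} if $E_x^{G_x}=0$. Every section of every $E(d)$ vanishes there. Under (T), forced points are zero-dimensional strata.
\end{definition}

\begin{terminology} A point $x$ has \emph{real orbit} if $\bar x\in G\cdot x$. A section is \emph{orbit-real} if all its zeros are simple and have real orbit. (When $n=0$, each point of $X$ counts as a simple zero.) To \emph{perturb} a section is to replace it by a general one, close enough to preserve the finitely many open conditions imposed so far.
\end{terminology}

\begin{remark}\label{rmk:persist} Suppose $x$ is a simple zero of a system of sections and $\bar x=gx$. A nearby system has a unique zero $x'$ near $x$, and uniqueness gives $\overline{x'}=gx'$. So simple zeros which are real, or have real orbit, keep that property under small deformations. We use this constantly.
\end{remark}

\begin{remark}\label{rmk:inherit} Let $Z\subseteq X$ be cut out by $j$ sections of powers of $L$, transversally to all strata. The strata of $Z$ are the components of its intersections with the strata of $X$. Let $Q$ be the quotient of $E|_Z$ by $j$ sections of twists of $E$ which are everywhere independent on $Z$. Then $T_xZ$ and $Q_x$ are obtained from $T_xX$ and $E_x$ by removing $j$ trivial summands. Hence (T) passes from $(X,E)$ to $(Z,Q)$.
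\end{remark}

\subsection{Transversality and excess zeros}

\begin{lemma}\label{lem:transverse} Let $d$ be sufficiently large in terms of $X,G,E,L$. Let $Z\subseteq X$ be a smooth, closed, $G$-stable real subvariety, and $Q$ a real equivariant quotient bundle of $E(d)|_Z$. Suppose that at each $x\in Z$, either $Q_x\cong T_xZ$ or $\dim Q_x^{G_x}>\dim (T_xZ)^{G_x}$. Then a general section of $E(d)$ induces a section of $Q$ whose zeros are simple and lie at points of the first kind.
\end{lemma}
\begin{proof} For large $d$, the complex sections of $E(d)$, not necessarily invariant, separate $1$-jets on every set of at most $|G|$ points. By averaging, the invariant complex sections surject onto the $G_x$-invariant $1$-jets of $Q$ at $x$.

The points of $Z$ with stabilizer $G_x$ form a locus of dimension $m=\dim(T_xZ)^{G_x}$ near $x$. At a point of the second kind, vanishing imposes more than $m$ conditions. At a point of the first kind it imposes $m$ conditions, and a singular derivative imposes one more, because $\Hom_{G_x}(T_xZ,Q_x)$ contains an isomorphism. A dimension count proves the claim for complex invariant sections, and the real ones are Zariski dense among these.
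\end{proof}

\begin{remark}\label{rmk:T} Conversely, suppose $\dim E_x^{G_x}\le\dim F_x$. On $F_x$, a section of $E(d)$ takes values in the subbundle $E(d)^{G_x}$, whose top Chern class is nonzero for large $d$. So it vanishes at some $y\in F_x$. If this zero is simple, then $E_y\cong T_yX$ as $G_x$-representations. These representations are constant along $F_x$, so (T) is necessary for the existence of a section with simple zeros.
\end{remark}

\begin{lemma}\label{lem:excess} Let $t_0$ be a section of $E$ whose zero scheme $Z$ is smooth, with components of any dimensions. Let $Q$ be the cokernel of $dt_0\colon N_{Z/X}\to E|_Z$. If a section $t$ of $E$ induces an orbit-real section of $Q$, then $t_0+\epsilon t$ is orbit-real for small real $\epsilon\neq0$.
\end{lemma}
\begin{proof} Near a point of $Z$, choose coordinates $(y,z)$ with $Z=\{y=0\}$, and a frame in which $t_0=(y,0)$. Write $t=(t',t'')$. For $\epsilon\ne0$ the equations are $y+\epsilon t'=0$ and $t''=0$. At $\epsilon=0$ the solutions of this system are the zeros of the induced section of $Q$, and they are simple. By compactness and the implicit function theorem, $t_0+\epsilon t$ has one simple zero near each of them and no other zeros. Their orbits are real as in Remark~\ref{rmk:persist}.
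\end{proof}

\section{Real zeros on curves}\label{sec:curves}

We recall some facts from \cite[Chapter~V]{Ser}. Let $\Gamma$ be a smooth, projective, geometrically connected real curve, and $\mathfrak m$ a real effective divisor on it. The generalized Jacobian $J_{\mathfrak m}$ is a connected commutative real algebraic group. Its complex points are the degree zero divisors prime to $\mathfrak m$, modulo divisors of functions $f\equiv1\bmod\mathfrak m$. The map $x\mapsto x-z$ is a morphism $\Gamma\setminus\mathfrak m\to J_{\mathfrak m}$, and pulling back invariant $1$-forms along it is injective. For $\mathfrak m=0$ we get the usual Jacobian.

\begin{lemma}\label{lem:jacobian} Let $U\subseteq\Gamma(\R)$ be an open arc, and $\theta$ a nonconstant real rational function on $\Gamma$.
\begin{enumerate}
\item[(a)] Let $\mathfrak m\neq 0$ be disjoint from $U$, and let $\Delta$ be a real divisor prime to $\mathfrak m$. There is a real function $f\equiv 1\bmod\mathfrak m$ with $\Delta+\dv f=A-B$, where $A$ and $B$ are sums of real points and $B$ is supported in $U$. We may require $A+B$ to be reduced, with $\theta$ taking distinct values at its points, all outside a given finite set.
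\item[(b)] If $N$ is a real line bundle of sufficiently large degree, then $N^2$ has a real section whose zeros are simple and lie in $U$.
\end{enumerate}
\end{lemma}
\begin{proof} Take $\mathfrak m=0$ in case (b). Let $J^0$ be the identity component of $J_{\mathfrak m}(\R)$, let $k=\dim J_{\mathfrak m}$, and fix $z\in U$. Call a list of points \emph{generic} if its $\theta$-values are distinct and avoid a prescribed finite set.

No nonzero invariant form vanishes along $U$. So the map $U^k\to J^0$, $(x_i)\mapsto\sum(x_i-z)$, is a submersion on some nonempty open set $\Omega$. Let $V\subseteq J^0$ be the image of $\Omega^3$ under summation. It is open. On a fiber of $\Omega^3\to V$, any two coordinates can be varied freely, since one of the three blocks contains neither and can compensate. Hence each element of $V$ is represented by a generic list. Choosing lists one after another, we can make any finite number of them jointly generic. Since $V-V$ generates $J^0$, each element of $J^0$ has the form $A-B$ with $A+B$ generic and supported in $U$.

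For any point $P$ outside $\mathfrak m$, a path from $P$ to $z$ avoiding $\mathfrak m$ shows that
\begin{equation}\label{eq:pair}
P+\bar P-2z\in J^0.
\end{equation}
So, modulo $J^0$, the divisor $\Delta$ is a sum of distinct real points plus a multiple of $z$. Moving these points slightly, and splitting the multiple of $z$ into distinct points of $U$, makes this divisor generic without changing its class modulo $J^0$. Representing the remaining element of $J^0$ as above proves (a). The function $f$ is real because it is determined by its divisor and the congruence.

For (b), equation \eqref{eq:pair} shows that $N^2(-2\deg(N)z)$ lies in $J^0$, which is now a compact torus. The sum of $j$ copies of $V$ is all of $J^0$ for every large $j$. Subtract distinct points of $U$ from $N^2$ to reduce its degree to $3kj$, and represent what remains by $j$ jointly generic lists.
\end{proof}

\begin{definition} Let $C\subseteq X$ be a reduced, $G$-stable real curve. A point $x\in C$ is \emph{special} if $C$ is singular there or $G_x$ acts nontrivially on $T_xC$. A section of a power of $L$ is \emph{orbit-real on $C$} if its zeros on $C$ are smooth points of $C$, are simple, and have real orbit.
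\end{definition}

There are finitely many special points, and away from them $C\to C/G$ is a local isomorphism onto smooth points. A smooth point at which an invariant function is a local coordinate is not special.

\begin{proposition}\label{prop:move} Let $u,w$ be sections of the same positive power of $L$. Assume that $u$ is orbit-real on $C$, and that $w$ is nonzero at the zeros of $u$ on $C$. Let $S\subseteq C$ be a finite set containing the special points and no zero of $u$, and let $\Delta$ be a divisor on $C\setminus S$. Assume that $S$ and $\Delta$ are stable under $G$ and conjugation. Fix $N\geq1$ and $\epsilon>0$.

Then there is a rational function $f$ on $C$, with $f-1$ vanishing to order at least $N$ on every branch through $S$, with the following property. For every large $k$ there are distinct $\alpha_1,\dots,\alpha_k\in(-\epsilon,\epsilon)$ such that, for
\[
\Pi=\prod_{i=1}^k(u-\alpha_iw),
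\]
the divisor $\Delta+\dv(f\Pi)$ on $C\setminus S$ is effective and reduced, and its points have real orbit. We may take $f=1$ on the components where $\Delta$ already has these properties.
\end{proposition}
\begin{proof} Put $\theta=u/w$. By ampleness, each complex component $\Gamma$ of the normalization of $C/G$ contains a zero of $\theta$. This zero is a real point, so $\Gamma$ is a real curve. Choose a nonzero real modulus on $\Gamma$ containing the points over $S$ with multiplicity $N$. (If there are none, use a general conjugate pair.) Shrink $\epsilon$ so that, for $|\alpha|<\epsilon$, the section $u-\alpha w$ is orbit-real on $C$ with no zeros on these moduli. Let $U$ be an arc around a zero of $\theta$ on which $|\theta|<\epsilon$.

The divisor $\Delta$ descends to each $\Gamma$. Apply Lemma~\ref{lem:jacobian}(a) in turn to the components where we do not take $f=1$. Keep all the $\theta$-values of the divisors $A+B$ distinct from each other and from those of $\Delta$. Take the $\alpha_i$ to be the $\theta$-values of all the $B$'s, together with any number of further general values. The zero divisors of the $u-\alpha_iw$ are reduced and pairwise disjoint. They cancel the $B$'s and miss the $A$'s and $\Delta$, as required.
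\end{proof}

We always take $N$ large compared with the conductor of $C$, so that $f$ is a regular function on $C$ near $S$.

\section{Real flags}\label{sec:flags}

Here we construct the hypersurfaces along which we will argue by induction.

\begin{proposition}\label{prop:hypersurface} Assume (R) and $n\ge1$. For every large $a$, some section of $L^{4a}$ has a zero locus which is transverse to all strata and satisfies (R).
\end{proposition}
\begin{proof} Let $C$ be the union of the one-dimensional strata, and $S$ its set of special points. These points are zero-dimensional strata, so they are real. Every stratum is stable under conjugation, since it has a real point. Thus every branch of $C$ through $S$ is smooth and real, and its stabilizer acts on its tangent line by $\pm1$.

Fix a multiple $K$ of $4$ so large that functions on the normalization of $C$ which vanish to order $2K$ over $S$ descend to $C$. Let $\Gamma$ be a component of the normalization of $C/G$, covered by a stratum $F$. The points $p\in\Gamma$ over $S$ are real, and $F\to\Gamma$ has ramification index $e_p\in\{1,2\}$ over them. Put
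\[
N=L^a\Big(-\sum_p \frac{K}{2e_p}\,p\Big).
\]
For large $a$, Lemma~\ref{lem:jacobian}(b) gives a section $\sigma$ of $N^2$ with simple zeros, all in the image of $F(\R)\setminus S$. Let $\sigma'$ be a perturbation of $\sigma$. The products $\sigma\sigma'$, one for each $\Gamma$, define a section $v$ of $L^{4a}$ on $C$. Its zeros off $S$ are real and simple. On each branch through $S$ it vanishes to order exactly $2K$. Its leading coefficient there is positive, with respect to a real coordinate and the square of a real generator of $L^{2a}$.

At each point of $S$ choose an invariant positive definite quadratic form on the tangent space, compatibly along orbits. For $0\le j<K$ and large $a$, there is a section $q_j$ of $L^{4a}$ whose leading term at each point of $S$ is the $j$th power of that form. Subtracting a small positive multiple of $q_{K-1}$ from $v$ splits off two simple real zeros on each branch. It leaves a zero of order $2K-2$ with negative leading coefficient. Continue with $q_{K-2},\dots,q_0$, using alternating signs and successively smaller coefficients. The result has only simple real zeros on $C$, none of them in $S$.

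In each stratum $F$ of dimension at least two, fix a real point $x\notin C$ with $F_x=F$. For large $a$ we can extend our section to $X$ so that it vanishes at each such $x$ with nonzero derivative along $F$. Perturb it, and let $H$ be its zero locus. Then $H$ is transverse to all strata and meets $C$ in real points. If $\dim F\geq2$, then $H\cap F$ has a real point, and is connected by ampleness.
\end{proof}

Condition (R) is too strong to survive our induction, so we weaken it.

\begin{definition}\label{def:flag} Let $M$ be a positive power of $L$ whose sections have no base points. Sections $u_1,\dots,u_n$ of $M$ form a \emph{real flag} if:
\begin{enumerate}
\item[(i)] every subset of the $u_i$ cuts every stratum transversally;
\item[(ii)] on each stratum of dimension $m\ge1$, the common zeros of $u_1,\dots,u_m$ are real;
\item[(iii)] the zero-dimensional strata have real orbit.
\end{enumerate}
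\end{definition}

In particular $j$ of the $u_i$ have no common zero on a stratum of dimension less than $j$, and $u_2,\dots,u_n$ form a real flag on $\{u_1=0\}$.

\begin{proposition}\label{prop:flag} If $X$ satisfies (R), it has a real flag. If it has a real flag in $M$, it has one in every positive power of $M$.
\end{proposition}
\begin{proof} Apply Proposition~\ref{prop:hypersurface} repeatedly, extending each section to $X$. This gives sections $u_1,\dots,u_n$ of large powers of $L$ such that $u_1,\dots,u_m$ have only simple real common zeros on each stratum of dimension $m$. This property persists when $u_i$ is replaced by $\prod_j(u_i-\alpha_jw)$, where the $\alpha_j$ are small and distinct and $w$ is nonzero at these zeros. So we may bring the $u_i$ to any common multiple of their degrees, and then perturb to obtain (i). This proves both assertions.
\end{proof}

\section{Equivariant reality}\label{sec:reality}

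The main work is to produce a single orbit-real section.

\begin{proposition}\label{prop:key} Suppose that $X$ has a real flag and $E$ satisfies (T). For every $c\geq1$, there are arbitrarily large multiples $d$ of $c$ such that $E(d)$ has an orbit-real section.
\end{proposition}

The proof occupies Subsections~\ref{ss:1}--\ref{ss:5}. We argue by induction on $n$; the case $n=0$ is Definition~\ref{def:flag}(iii). Fix a real flag $u_1,\dots,u_n$ in $M=L^a$ with $c\mid a$. Write $E[k]=E\otimes M^k$ and $H=\{u_1=0\}$. We may replace $E$ by $E[k]$ with $k$ as large as we like. So we assume that Lemma~\ref{lem:transverse} applies to every $E[k]$ with $k\ge0$, and we need only find an orbit-real section of one of these bundles.

\subsection{The first section}\label{ss:1}

Let $C_1$ be the union of the one-dimensional strata whose general point $x$ has $E_x\cong T_xX$. On such a stratum, sections of $E$ take values in the line subbundle $E^{G_x}$. The special points of $C_1$ are zero-dimensional strata, and $u_1$ is orbit-real on $C_1$.

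A general section $s_0$ of $E$ has simple zeros, and vanishes at a zero-dimensional stratum only if that point is forced. Apply Proposition~\ref{prop:move} to $C_1$ and $u_1$, with $S$ the special points and $\Delta$ the zeros of $s_0$ off $S$. Then $s_0f\Pi$ is a regular section of $E[k]$ on $C_1$. On each component, viewed in the line subbundle, it has only simple zeros, and these have real orbit. For large $k$ extend it to $X$ and perturb it.

Renaming $E[k]$ as $E$, we obtain by Lemma~\ref{lem:transverse} a section $s_1$ of $E$ such that:
\begin{itemize}
\item the zeros of $s_1$ are simple, and none lies on $H$;
\item the zeros of $s_1$ on one-dimensional strata have real orbit.
\end{itemize}
If $n=1$ we are done. Assume from now on that $n\geq2$.

\subsection{A curve through its zeros}\label{ss:2}

By Remark~\ref{rmk:inherit} and induction on $H$, for some large $b$ there is a section $s_2$ of $E[b]$ whose image in $(E|_H/s_1)[b]$ is orbit-real. Perturb $s_2$ so that its zeros are simple, lie off $H$, and are zeros of $s_1$ only if they are forced.

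Let $\mathcal D$ be the scheme $\{s_1\wedge s_2=0\}$, and $D$ its reduction. Near $H$, the scheme $\mathcal D$ is the zero scheme of $s_2$ modulo $s_1$. So it is a smooth curve there, meeting $H$ transversally in points with real orbit. Since $H$ is ample, $\dim D\le1$ and $\mathcal D$ is generically smooth along every one-dimensional component. Away from forced points $\mathcal D$ is locally cut out by $n-1$ equations, so any isolated point of $D$ is forced. We ignore isolated points when treating $D$ as a curve. Note that $u_1$ is orbit-real on $D$.

On this curve we have $s_1=rs_2$ for a rational section $r$ of $M^{-b}$. Let $S\subseteq D$ be the finite set consisting of the zeros of $s_2$, the singular points of $\mathcal D$, and the special points of $D$. It contains the forced points and misses $H$. At a zero of $s_1$ which is not forced, $s_2$ is nonzero, so $\mathcal D$ is smooth and $r$ is a local coordinate on it. Thus \emph{the only zeros of $s_1$ in $S$ are forced}.

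We will use the following observation twice.

\begin{lemma}\label{lem:pencil} Let $\phi_1,\phi_2$ be sections of $M^e,M^{e-b}$ with no common zero on $D$. The zero scheme of $\phi_1s_1+\phi_2s_2$ is the disjoint union of $\{\phi_1=\phi_2=0\}$ and a scheme supported on $D$. Off $S$, the latter is the zero scheme of $r\phi_1+\phi_2$ on $D$.
\end{lemma}
\begin{proof} Off $D$, the sections $s_1,s_2$ are independent. At a zero in $D\setminus S$ we have $s_2\ne0$, hence $\phi_1\neq0$. So the components of $\phi_1s_1+\phi_2s_2$ modulo $s_2$ cut out $\mathcal D=D$ there, and on $D$ the section equals $(r\phi_1+\phi_2)s_2$.
\end{proof}

Proposition~\ref{prop:move} will tell us how to choose $\phi_1,\phi_2$ on $D$. We also need $\{\phi_1=\phi_2=0\}$ to have a real flag. We arrange this by adding to $\phi_2$ a large section which vanishes on $D$.

\subsection{An auxiliary section}\label{ss:3}

Perturb $u_2,\dots,u_n$ so that they are nonzero on $D\cap H$. For a stratum $F$ of dimension $m\geq2$, define the smooth curve
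\[
C_F=F\cap\{u_1=u_3=\dots=u_m=0\},
\]
which is $F\cap H$ when $m=2$. Let $C$ be the union of all the $C_F$, and $C'$ the union of those with $m\geq3$. Then $C'\cap D=\emptyset$.

At a zero $x$ of $u_2$ on $C_F$, the sections $u_1,\dots,u_m$ all vanish, so $\dim F_x\ge m$ and $F=F_x$. Hence only one $C_F$ passes through $x$, and $u_2$ has only simple real zeros on $C$, at smooth points.

Let $x\in D\cap C$. It lies on $H$ and on a two-dimensional stratum, so $\dim F_x$ is $1$ or $2$. It is not a special point of $D$, so the germ of $D$ at $x$ lies in $F_x$. There are two cases.
\begin{itemize}
\item[I.] If $\dim F_x=2$, then $C$ is smooth at $x$. Its tangent line is fixed by $G_x$ and differs from $T_xD$. So some invariant local function vanishes on $D$ and has a simple zero on $C$.
\item[II.] If $\dim F_x=1$, then $x$ is real and $D=F_x$ near $x$. The branches of $C$ at $x$ are smooth and real, and are not tangent to $D$. Take the sum of the squares of real local equations for $D$, and average it over $G_x$. The result has a double zero on each branch of $C$, with leading coefficients all of one sign.
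\end{itemize}

For large $k$ we can choose a section $\delta_0$ of $M^k$, vanishing on $D$, such that:
\begin{itemize}
\item it behaves on $C$ as just described at the points of types I and II;
\item on $C'$ it equals $\prod_{i=1}^k(u_2-\beta_iw)$, for a general section $w$ of $M$ and small distinct real $\beta_i$;
\item it is nonzero at the other special points of $C$, and at some point of every component.
\end{itemize}
Indeed, these are conditions on disjoint subschemes which do not depend on $k$.

Apply Proposition~\ref{prop:move} to $C$ and $u_2$. For the finite set take the special points together with $D\cap C$, for $\Delta$ take the other zeros of $\delta_0$, and take $f=1$ on $C'$. Then $\delta_0f\Pi$ is a section of a twist of the ideal $\mathcal I_D\mathcal O_C$. If $\Pi$ has enough factors, it lifts to a section $\delta$ of $\mathcal I_D\otimes M^\ell$ on $X$. By construction:
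\begin{itemize}
\item[($*$)] At a point of type II, $\delta$ has a double zero on each branch of $C$, with leading coefficients of one sign. Its other zeros on $C$ are simple zeros at smooth points and have real orbit. Those on $C'$ are real.
\end{itemize}
Taking $\ell$ large, we also choose a section $\delta'$ of $M^\ell$ which is nonzero on $D\cap H$, and whose sign at each point of type II is opposite to that of the leading coefficients of $\delta$.

\subsection{Moving the zeros}\label{ss:4}

Choose a new section $w$ of $M$, nonzero on $D\cap H$ and at the zeros of $\delta u_2$ on $C$. Let $C^\alpha$ be the curve defined like $C$, with $u_1-\alpha w$ in place of $u_1$.

Property ($*$) holds on $C^\alpha$ for small real $\alpha$. For the simple zeros this is Remark~\ref{rmk:persist}. A point $x$ of type II moves along the real curve $F_x\subseteq D$. On that curve $\delta$ vanishes, and so does $d\delta$, which is a $G_x$-invariant covector killing $TF_x$. So the double zeros remain double.

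Fix $\epsilon>0$ such that the following hold for $|\alpha|,|\beta|<\epsilon$:
\begin{itemize}
\item ($*$) and the sign condition on $\delta'$ hold on $C^\alpha$;
\item $u_2-\beta w$ has only simple real zeros on $C^\alpha$, at smooth points;
\item $w$ is nonzero at the zeros of $\delta\cdot(u_2-\beta w)$ on $C^\alpha$;
\item $\delta'$ and $u_2-\beta w$ are nonzero on $D\cap\{u_1=\alpha w\}$.
\end{itemize}

Apply Proposition~\ref{prop:move} to $D$, $u_1$, $w$, $S$ and this $\epsilon$, with $\Delta$ the divisor of $r$ off $S$. By the choice of $s_1$, we may take $f=1$ on the components of $D$ which are strata. Put
\[
\phi_1=\prod_{i=1}^e(u_1-\alpha_iw),\qquad h=r(f-1)\phi_1 .
\]
Off $S$, both $r\phi_1$ and $rf\phi_1$ are regular. Taking $N$ large compared with the conductor and the poles of $r$, we see that $h$ is a regular section of $M^{e-b}$ on $D$ which vanishes on $S$. (Set $h=0$ at isolated points.) For large $e$ it extends to a section $h$ on $X$. Let $g$ be a product of $e-b-\ell$ factors $u_2-\beta_jw$, with general $\beta_j\in(-\epsilon,\epsilon)$. Define
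\[
\phi_2=h+g\,(\eta\delta'+\Lambda\delta),\qquad t_0=\phi_1s_1+\phi_2s_2 ,
\]
where we choose first $\eta>0$ small and then $\Lambda>0$ large.

\emph{Zeros on $D$.} The restrictions of $\phi_2$ and $t_0$ to $D$ do not depend on $\Lambda$. Neither does the derivative $\phi_1ds_1+\phi_2ds_2$ of $t_0$ at a forced point. So we may compute them with $\Lambda=0$.

For $\eta=0$ we have $r\phi_1+\phi_2=rf\phi_1$, whose zeros on $D\setminus S$ are simple and have real orbit. Also $\phi_2$ vanishes on $S$ and $\phi_1$ does not. So $t_0$ has a simple zero at each forced point, and is nonzero at the other points of $S$. These properties persist for small $\eta>0$, and no new zeros appear near $S$. For such $\eta$, the section $\phi_2$ is nonzero at the zeros of $\phi_1$ on $D$, because $g\delta'$ is. By Lemma~\ref{lem:pencil}, all zeros of $t_0$ on $D$ are simple and have real orbit.

\emph{Zeros off $D$.} As $\Lambda\to\infty$, the zeros of $\phi_2$ on each $C^{\alpha_i}$ converge to those of $g\delta$. A simple zero of $g\delta$ gives a simple zero of $\phi_2$ with real orbit, which is real if the original zero is. At a point of type II we have $h=0$, since $f=1$ on that component of $D$. So the value $\eta g\delta'$ of $\phi_2$ there has sign opposite to the leading coefficients of $g\delta$. The double zero on each branch therefore splits into two simple real zeros.

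At all these zeros $w\ne0$, so only one factor of $\phi_1$ vanishes. Thus on each stratum of dimension $m\geq2$, the common zeros of
\[
\phi_1,\ \phi_2,\ u_3,\ \dots,\ u_m
\]
are simple and have real orbit, and they are real if $m\geq3$.

Now perturb $\phi_1,\phi_2,u_3,\dots,u_n$, and set $W=\{\phi_1=\phi_2=0\}$. We have shown:
\begin{itemize}
\item $W$ is smooth, transverse to all strata and disjoint from $D$, and $u_3,\dots,u_n$ is a real flag on it;
\item the zeros of $t_0$ on $D$ are simple and have real orbit;
\item $\phi_1$ is orbit-real on $D$, and its zeros there lie off $S$.
\end{itemize}
If $n=2$, then $W$ is finite with real orbits, so $t_0$ is orbit-real and we are done.

\subsection{Removing the excess locus}\label{ss:5}

Let $n\geq3$, and put $e_1=e$ and $e_2=e-b$. Let $Q=E/(\mathcal Os_1\oplus M^{-b}s_2)$, a bundle of rank $n-2$ on $X\setminus D$. Apply the induction hypothesis to $Q[e]$ on $W$. For some large multiple $\kappa$ of $e_1e_2$, we get a section $t$ of $E[e+\kappa]$ whose image $t_Q$ in $Q[e+\kappa]$ is orbit-real on $W$. To use Lemma~\ref{lem:excess} we must raise the degree of $t_0$ by $\kappa$. We do this by replacing $W$ with many nearby copies of itself.

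Choose a section $\nu$ of $M$ which is nonzero at the zeros of $t_Q$ on $W$ and at the zeros of $\phi_1$ on $D$. Put $p=\kappa/e_1$ and $q=\kappa/e_2$, and define
\[
A=\prod_{i=1}^p(\phi_1-\xi_i\nu^{e_1}),\qquad B=\prod_{j=1}^q(\phi_2-\zeta_j\nu^{e_2}).
\]
Here the $\xi_i$ are small distinct real numbers with $\xi_1=0$, and the $\zeta_j$ are small distinct nonzero real numbers. For $\gamma>0$ much smaller still, set
\[
\psi_1=\phi_1(A-\gamma^2\nu^\kappa),\qquad \psi_2=\phi_2(A-\gamma B),\qquad t_1=\psi_1s_1+\psi_2s_2 .
\]
Where $\nu\ne0$, trivialize $M$ by $\nu$. Then $\psi_1,\psi_2$ are polynomials in $y_1=\phi_1/\nu^{e_1}$ and $y_2=\phi_2/\nu^{e_2}$. Their common zeros in the $(y_1,y_2)$-plane are
\begin{equation}\label{eq:grid}
\{y_1=0,\ y_2B=0\}\ \cup\ \{A=\gamma^2,\ y_2(B-\gamma)=0\}.
\end{equation}
These are $(p+1)(q+1)$ simple real points close to the origin.

\emph{Zeros on $D$.} At $\gamma=0$ we have $t_1=At_0$. The section $A$ is orbit-real on $D$. Its zeros are close to those of $\phi_1$, where $\nu$, $y_2$ and $t_0$ are nonzero. For small $\gamma$, a common zero of $\psi_1,\psi_2$ on $D$ would be close to a zero of $A$, and this is excluded by \eqref{eq:grid}. Moreover $r\psi_1+\psi_2$ is close to $A(r\phi_1+\phi_2)$, and $A$ is nonzero on $S$. As before, Lemma~\ref{lem:pencil} shows that the zeros of $t_1$ on $D$ are simple and have real orbit.

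\emph{Zeros off $D$.} Let $Z=\{\psi_1=\psi_2=0\}$. Near each zero of $t_Q$ on $W$, it consists of $(p+1)(q+1)$ disjoint sheets close to $W$, one for each point of \eqref{eq:grid}. By Remark~\ref{rmk:persist}, each sheet carries a simple zero of $t_Q$ with real orbit. Perturb $\psi_1,\psi_2$ so that $Z$ is smooth and transverse to all strata. Then perturb $t$ so that $t_Q$ has simple zeros on $Z$, using Lemma~\ref{lem:transverse}. The total number of these zeros is
\[
\int_Z c_{n-2}\big(E[e+\kappa]-M^{e_1+\kappa}-M^{e_2+\kappa}\big).
\]
The same integral over $W$ counts the zeros on $W$, and $[Z]=(p+1)(q+1)[W]$. So the zeros we have found on $Z$ are all of them, and $t_Q$ is orbit-real on $Z$.

The zero scheme of $t_1$ consists of $Z$, with excess bundle $Q[e+\kappa]$, and of simple points with real orbit. By Lemma~\ref{lem:excess}, adding a small multiple of $t$ to $t_1$ gives an orbit-real section. This proves Proposition~\ref{prop:key}. \qed

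\subsection{All large degrees}

\begin{theorem}\label{thm:main} \emph{(Equivariant reality)} Assume (R) and (T). Then $E(d)$ has an orbit-real section for every sufficiently large $d$. If $G$ has odd order, all zeros of such a section are real.
\end{theorem}
\begin{proof} We use induction on $n$, the case $n=0$ being clear. Replacing $L$ by $L^4$ and treating $E,E(1),E(2),E(3)$ separately, we may assume that Proposition~\ref{prop:hypersurface} supplies a hypersurface in $L^a$ for every large $a$.

Fix such an $a$, and suppose that $E(d_0)$ has an orbit-real section $t_0$. We claim that $E(d_0+ka)$ has one for every large $k$. Let $H=\{u=0\}$ be the hypersurface, perturbed so as to miss the zeros of $t_0$. It still satisfies (R). By induction, for every large $k$ there is a section $t$ of $E(d_0+ka)$ which is orbit-real on $H$ modulo $t_0$.

Put $g=\prod_{i=1}^k(u-\alpha_iw)$, with $w$ general and the $\alpha_i$ small and distinct. Near each zero on $H$, the section $t$ modulo $t_0$ has $k$ simple zeros on $\{g=0\}$, all with real orbit. Perturb $g$ and then $t$, so that $\{g=0\}$ is smooth and all zeros on it are simple. Since $[\{g=0\}]=k[H]$, comparing Chern numbers shows that there are no others. The zero scheme of $gt_0$ is the disjoint union of $\{g=0\}$ and the zeros of $t_0$. Lemma~\ref{lem:excess} applied to $gt_0$ and $t$ proves the claim.

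Propositions~\ref{prop:flag} and~\ref{prop:key} provide one such $d_0$. The claim for $a+1$ then gives a degree with an orbit-real section in every residue class modulo $a$. The claim for $a$, applied to each of these degrees, gives all large $d$.

Finally, if $\bar x=gx$, then conjugating gives $g^2x=x$. When $g$ has odd order this forces $gx=x$, so $x$ is real.
\end{proof}

\section{The possible numbers of real solutions}\label{sec:counts}

\subsection{Counts without symmetry}

\begin{theorem}\label{thm:counts} Let $G$ be trivial, and let $X$ be geometrically connected with a real point. For every large $d$, the numbers of real zeros of sections of $E(d)$ with simple zeros are exactly $\mu_d,\mu_d+2,\dots,N_d$.
\end{theorem}
\begin{proof} Any such number lies between $\mu_d$ and $N_d$, and has the parity of $N_d$. Theorem~\ref{thm:main} shows that $N_d$ occurs.

To attain $\mu_d$, fix $d_0$ of the desired parity with $E(d_0)$ generated by sections $v_j$. Write a transverse smooth section with $\mu_{d_0}$ zeros as $\sum\chi_jv_j$, with $\chi_j$ smooth functions on $X(\R)$. Let $z_0,\dots,z_k$ be a basis of sections of a very ample power of $L$. The functions $z_iz_j/\sum z_l^2$ embed $X(\R)$ in Euclidean space, so the $\chi_j$ can be $C^1$-approximated by polynomials in them. Clearing denominators gives an algebraic section, of degree congruent to $d_0$ modulo $2$, with exactly $\mu_{d_0}$ real zeros, all simple. Every large even power of $L$ has a section without real zeros, namely a sum of squares. Multiplying by it and perturbing gives $\mu_d$ for all large $d$ of this parity.

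For the intermediate values we use the usual wall-crossing argument, as in \cite[\S2]{BraQ}. For large $d$, complex sections of $E(d)$ separate $2$-jets at any two points. Call a section \emph{exceptional} if it has two non-simple zeros, or a zero of length at least three (possibly infinite). At a zero of the latter kind, either the derivative has corank at least two, or it has corank one and the quadratic term from its kernel to its cokernel vanishes. Counting conditions on jets shows that exceptional sections have codimension at least two.

After perturbing its endpoints, the segment from a section with $\mu_d$ real zeros to one with $N_d$ real zeros therefore contains no exceptional section. It passes through finitely many sections with a non-simple zero, and each has just one such zero, of length two. The number of real zeros changes by at most two at each crossing, so every intermediate value of the right parity occurs.
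\end{proof}

\subsection{Examples}

\begin{example} The tangent bundle satisfies (T) for every action. So under (R), for all large $d$ there is an invariant section of $TX\otimes L^d$ with simple zeros and real orbits. For $n\geq2$ it defines a $G$-invariant real foliation by curves whose singularities are real points of $X/G$. Condition (R) holds, for instance, when any subgroup of $S_k$ permutes the factors of $Y^k$, where $Y$ is smooth, projective and geometrically connected with a real point. The strata are then partial diagonals.
\end{example}

\begin{example}\label{ex:small} The degree must be large. The real points of the quartic $x^4+y^4=z^4$ form a convex oval, so at most two of the four zeros of a section of $\mathcal O(1)$ are real. Schl\"afli's list $3,7,15,27$ shows that intermediate values can be missing for an untwisted bundle even when the maximum is attained.
\end{example}

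\begin{example}\label{ex:even} For groups of even order, real orbits cannot be replaced by real points. Let $X=\C/(\Z+\Z(\tfrac12+i))$ with the real structure $z\mapsto\bar z$, and let $G=\Z/2$ act by translation by $\tfrac12$. The action is free and $X(\R)$ is one circle, so (R) holds, and (T) holds for every $G$-line bundle. The quotient $X/G$ has two real circles, one through $0$ and one through $p=i/2$. Only the first is the image of $X(\R)$.

Let $E$ and $L$ be the pullbacks of $\mathcal O(p)$ and $\mathcal O(2\cdot 0)$. A section of $E(d)$ descends to a section of a line bundle of odd degree on the second circle, and so vanishes somewhere on it. Thus for every $d$, every invariant section of $E(d)$ has a non-real zero.
\end{example}

\end{document}
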